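# Approximate Capacity of the K-User Broadcast Channel with Delayed and Imperfect Current CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines, to within 17 bits per user, the sum capacity of the Rayleigh-fading $K$-user MISO Broadcast Channel (BC) with delayed and imperfect current Channel-State Information at the Transmitter (CSIT). The same gap holds for every $K$, every number of antennas $M\ge K$, every power and every estimation error variance. For this channel only the sum Degrees-of-Freedom (DoF) was known. We also determine the whole capacity region to within $\log_2(K+1)+12.5$ bits per user. For $M<K$, we show that an error variance $P^{-\alpha}$ with $\alpha\ge M/(M+1)$ already gives the full $M$ DoF, and we solve the case $M=2$, $K=3$ for all $\alpha$. Finally, our converse removes the linearity assumption from the known three-user results on hybrid perfect and delayed CSIT.

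## I. Introduction

Maddah-Ali and Tse (MAT) showed that completely outdated CSIT gives the $K$-user MISO BC a sum DoF of $K/H_K$, where $H_K=\sum_{k=1}^K 1/k$ [2]. Suppose that the transmitter also has an estimate of the current channel, with error variance $P^{-\alpha}$. The two-user DoF region was found in [3], [4], and $K$-user outer bounds followed in [5], [6]. De Kerret, Gesbert, Zhang and Elia [1] matched these bounds with their Q-MAT scheme, proving that for $M\ge K$ the sum DoF is

$$\alpha K+(1-\alpha)K/H_K. \tag{1}$$

Formula (1) locates the capacity only up to a term $o(\log P)$, with no control over its dependence on $K$. Finite-SNR results exist when there is no current CSIT. There, Vahid, Maddah-Ali and Avestimehr [7] approximate the symmetric capacity to within $2\log_2(K+2)$ bits, and report smaller gaps numerically (see also [8]). We know of no constant-gap result that covers imperfect current CSIT.

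Less is known outside the assumptions of [1]. For $M<K$, the exact results of [6], [10] with current CSIT require it to be perfect during part of the time. With a fixed quality $\alpha$, even $M=2$, $K=3$ was unresolved [9]. When some users supply perfect CSIT and the others delayed CSIT, the three-user DoF regions were known for linear schemes only [11], [12].

### A. From DoF to capacity

We keep the phases of MAT and the three signal layers of Q-MAT, including its idea of sending quantized interference as an auxiliary symbol. Three further ingredients give a gap that does not depend on $K$.

- The quantized signals are decoded backwards, so plain rounding replaces the two-step quantizer of [1].
- The phases exchange short hashes of the quantized signals, so quantization overhead does not accumulate over the $K$ phases.
- The converse uses a new inequality between the entropy of a received signal and the posterior covariance of the input. Its constant does not depend on the dimension.

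### B. Notation

Logarithms are in base 2, $\mathcal K=\{1,\dots,K\}$, and $a^+=\max(a,0)$. Entropy and differential entropy are $\mathsf H$ and $\mathsf h$. We write $\mathbb G$ for the Gaussian integers, $\lfloor\cdot\rceil$ for rounding to $\mathbb G$, and $\square$ for the unit square of $\mathbb C$ centered at $0$. A uniform point of $\square$ has variance $1/6$, and a rounding error has squared modulus at most $1/2$.

### C. System model

A transmitter (TX) with $M$ antennas sends independent messages $W_1,\dots,W_K$ to single-antenna users. User $k$ receives

$$y_k[t]=\mathbf h_k^{\mathrm H}[t]\mathbf x[t]+n_k[t],\qquad \mathbf h_k[t]=\hat{\mathbf h}_k[t]+\tilde{\mathbf h}_k[t].$$

The estimate $\hat{\mathbf h}_k\sim\mathcal{CN}(0,(1-\sigma^2)\mathbf I)$, the error $\tilde{\mathbf h}_k\sim\mathcal{CN}(0,\sigma^2\mathbf I)$ and the noise $n_k\sim\mathcal{CN}(0,1)$ are independent of each other, across users and across time. (The DoF statement of [1] allows other continuous fading laws. We fix the Rayleigh law, as in [7], to obtain numerical constants.) The matrices $\mathbf H,\hat{\mathbf H},\tilde{\mathbf H}$ have rows $\mathbf h_k^{\mathrm H},\hat{\mathbf h}_k^{\mathrm H},\tilde{\mathbf h}_k^{\mathrm H}$.

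At time $t$ the TX knows the estimates up to time $t$ and the channels up to time $t-1$. The receivers know the collection $\Omega$ of all channels and estimates. The power constraint is $\frac1n\sum_t\mathbb E\|\mathbf x[t]\|^2\le P$. We denote the capacity region by $\mathcal C$ and the sum capacity by $C_\Sigma$.

## II. Main Results

Define

$$\rho=\frac{M(1-\sigma^2)}{K},\qquad A=\log\Big(1+\frac{\rho P}{1+\sigma^2P}\Big),\qquad B=\log(1+\sigma^2P).$$

Let $\mathcal D$ be the set of $\mathbf d\in\mathbb R_+^K$ with $\sum_k d_{\pi(k)}/k\le1$ for every permutation $\pi$. Let $\mathcal R(a)$ be the set of $\mathbf R\in\mathbb R_+^K$ such that, for some $\mathbf d\in\mathcal D$, $R_k\le(a+Bd_k)^+$ for all $k$.

**Theorem 1.** *For all $M\ge K\ge2$, $P>0$ and $\sigma^2\in[0,1]$,*

$$A+\frac{B}{H_K}-12\;\le\;\frac{C_\Sigma}{K}\;\le\;A+\frac{B}{H_K}+5, \tag{2}$$

$$\mathcal R(A-12)\subseteq\mathcal C\subseteq\mathcal R\big(A+\log(K+1)+\tfrac12\big). \tag{3}$$

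*Proof.* The inner bounds are proved in Sections IV and V, and the outer bounds in Section VI. ∎

For $\sigma^2=P^{-\alpha}$ we have $A=\alpha\log P+O(1)$ and $B=(1-\alpha)\log P+O(1)$. Thus (2) implies (1), and (3) shows that the DoF region is $[0,\alpha]^K+(1-\alpha)\mathcal D$. A term of order $\log K$ is unavoidable in (3): when $\sigma^2=0$, a user served alone gets $\log(MP)-O(1)$, whereas $A=\log(1+MP/K)$.

The next result leaves the range $M\ge K$.

**Theorem 2.** *Let $K>M\ge2$ and $\sigma^2=P^{-\alpha}$ with $\alpha\in[0,1]$.*

1. *If $\alpha\ge M/(M+1)$, the sum DoF is $M$. For $K=M+1$, it is less than $M$ for every smaller $\alpha$.*
2. *For $M=2$ and $K=3$, the sum DoF is $\min\{2,\ 3(2+\alpha)/4\}$.*

So the linear interpolation (1) between delayed and perfect CSIT does not extend to $M<K$. For $M=2$, $K=3$ it would give only $(3+\alpha)/2$. The proof is in Section VII.

Lastly, let each user have its own error variance $\sigma_k^2\in\{0,1\}$. Call the user *perfect* if $\sigma_k^2=0$ and *delayed* otherwise.

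**Theorem 3.** *Order the users so that $\pi(1)$ is delayed, and let $a_j$ be the number of delayed users among the first $j$. Every achievable DoF tuple satisfies*

$$\sum_{j=1}^K d_{\pi(j)}\prod_{i<j}\frac{a_i}{a_i+1}\le1 .$$

For $K=3$ the weights are $(1,\frac12,\frac14)$ if $\pi(2)$ is perfect, and $(1,\frac12,\frac13)$ otherwise. Together with $0\le d_k\le1$, these inequalities define exactly the regions shown in [11, Theorem 1] to be linearly achievable for $M\ge3$. Those regions are therefore optimal among all schemes. The sum DoF is $9/5$ with one perfect user and $9/4$ with two. The earlier general bounds quoted in [11] are $17/9$ and $7/3$. The proof is in Section VI.

## III. Scheme for the $K=2$ User Case

This section gives the intuition in terms of power exponents. The proofs do not rely on it.

In each slot the TX superposes three layers:

- a codeword of power $P^{1-\alpha}$, carrying a message $m$;
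- an auxiliary layer of power $P$;
- private symbols $s_1,s_2$ of power $P^\alpha$.

The last two layers are precoded using the estimate. At user $k$, the codeword and the leakage of the auxiliary layer together have power $P^{1-\alpha}$. Once the delayed CSIT arrives, the TX rounds their sum to $q_k[t]$ and makes it the next auxiliary symbol. Ignoring channel gains and terms at the noise level,

$$y_k[t]\approx\underbrace{P^{\alpha/2}q_k[t-1]}_{P}+\underbrace{q_k[t]}_{P^{1-\alpha}}+\underbrace{s_k[t]}_{P^{\alpha}}.$$

A user who knows $q_k[t]$ subtracts it, and then reads off $q_k[t-1]$ and $s_k[t]$. Working backwards, it obtains both sequences. (Backward decoding was used for two users in [16].)

The sequences $q_1$ and $q_2$ each reveal $(1-\alpha)\log P$ bits per slot about $m$. Two blocks carry messages of twice this rate, one for each user. A third block carries the XOR of the two pieces held by the wrong user. Each user thus gets $\alpha+\frac23(1-\alpha)$ DoF.

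## IV. $K$-User Case: Encoding and Transmission

We build an inner scheme of finite length with common randomness, and let $\Theta$ denote that randomness together with $\Omega$. The inner scheme need not be reliable, because an outer code is placed on top of it. The next three lemmas are standard in nature and are proved in the Appendix.

**Lemma 1.** *Suppose that an inner scheme of length $n$ maps independent inputs $U_1,\dots,U_K$, independent of $\Theta$, to a signal of average power less than $P$. Then the rates $\frac1nI(U_k;y_k^n\mid\Theta)$ are simultaneously achievable without common randomness.*

**Lemma 2.** *If $Z$ determines the complex random variable $\zeta$ modulo $\mathbb G$, then $\mathsf H(\zeta\mid Z)\le\log\big(\pi e(\mathbb E|\zeta|^2+\frac16)\big)$.*

The third lemma describes Tomlinson–Harashima precoding [15].

**Lemma 3.** *Let $M\ge K$ and $\sigma^2<1$. From $\hat{\mathbf H}$ and a uniformly random ordering of the users, one can construct gains $\gamma_k>0$ and a map $T:\mathbb C^K\to\mathbb C^M$ such that:*

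- *(a) $\hat{\mathbf h}_k^{\mathrm H}T(\mathbf u)\in\gamma_k(u_k+\mathbb G)$ for all $\mathbf u$.*
- *(b) $\mathbb E\gamma_k^2\le6\rho$ and $\mathbb E\log\gamma_k^2\ge\log(6\rho/e)$.*
- *(c) Let $Z$ include $\hat{\mathbf H}$, $\tilde{\mathbf H}$ and the ordering, and let $\mathbf u$ be uniform modulo $\mathbb G^K$ given $Z$. Then $\mathbb E[T(\mathbf u)\mid Z]=0$ and $\mathbb E\|T(\mathbf u)\|^2=1$. Moreover, $\hat{\mathbf h}_k^{\mathrm H}T(\mathbf u)$ and $\tilde{\mathbf h}_k^{\mathrm H}T(\mathbf u)$ are uncorrelated, with variances $\rho$ and $\sigma^2$.*

The Appendix also shows that an $r\times M$ matrix $\mathbf G$ with i.i.d. $\mathcal{CN}(0,1)$ entries and $r\le M$ satisfies

$$\mathbb E\log\det(\mathbf G\mathbf G^{\mathrm H})\ge r\log(M/e). \tag{4}$$

### A. Transmission of one block

We first treat the main case, $A>8$ and $B>8$. The other cases use fewer layers and are handled in Section V-C. Set

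$$p=\big\lceil\sqrt{\sigma^2P}\,\big\rceil,\qquad P_{\mathrm m}=\frac{\sigma^2P}{3},\qquad P_{\mathrm a}=\frac P2,\qquad P_{\mathrm s}=\frac{P_{\mathrm a}}{p^2}.$$

A block carries a message $m$. It also carries, in each slot, private symbols $s_k[t]$ that are independent and uniform on $\square$. Every block uses fresh, mutually independent common randomness:

- a codebook with i.i.d. entries $\mathbf c_m[t]\sim\mathcal{CN}(0,\mathbf I/M)$;
- dithers $\mathbf u[t]$ uniform on $\square^K$, and the orderings that define the maps $T_t$;
- for each user, a hash function assigning independent uniform bit strings to the sequences over $\mathbb G$.

Starting from $\mathbf q[0]=0$, the TX sends $\mathbf x[t]=\mathbf x_{\mathrm m}[t]+\mathbf x_{\mathrm a}[t]+\mathbf x_{\mathrm s}[t]$, where

$$\mathbf x_{\mathrm m}[t]=\sqrt{P_{\mathrm m}}\,\mathbf c_m[t],\qquad \mathbf x_{\mathrm a}[t]=\sqrt{P_{\mathrm a}}\,T_t\Big(\frac{\mathbf q[t-1]}{p}+\mathbf u[t]\Big),\qquad \mathbf x_{\mathrm s}[t]=\sqrt{P_{\mathrm s}}\,T_t(\mathbf s[t]).$$

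After the slot, it uses the delayed CSIT to compute

$$i_k[t]=\mathbf h_k^{\mathrm H}[t]\mathbf x_{\mathrm m}[t]+\tilde{\mathbf h}_k^{\mathrm H}[t]\mathbf x_{\mathrm a}[t],\qquad q_k[t]=\lfloor i_k[t]\rceil . \tag{5}$$

At the end of the block it computes the hash $\phi_k$ of the whole sequence $q_k$. These sequences depend only on $m$ and $\Theta$.

By Lemma 3(c) the layers are uncorrelated. Since $p\ge16$, the total power is $P_{\mathrm m}+P_{\mathrm a}+P_{\mathrm s}<P$.

### B. The phases

Fix a nonempty set $\mathcal J\subseteq\mathcal K$ of $J$ users. Only they receive block messages, while all $K$ users receive private symbols. Let $b=\log(\pi P_{\mathrm m}/e)$. Choose rationals $0<b_1<\dots<b_{J+1}<b$, and let $N$ be a large multiple of their denominators.

Phase $j\in\{1,\dots,J\}$ has one block for each $\mathcal S\subseteq\mathcal J$ of size $j$. This block has:

- length $N_j=N(j-1)!\,(J-j)!$;
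- a message $m_{\mathcal S}$ of $(J-j+1)N_jb_j$ bits;
- hashes $\phi_{\mathcal S,k}$ of $N_jb_{j+1}$ bits.

The messages $m_{\{k\}}$ are fresh uniform data. For $\mathcal P=\{k_1<\dots<k_{j+1}\}\subseteq\mathcal J$ we set, as in [1], [2],

$$m_{\mathcal P}=\big(\phi_{\mathcal P\setminus k_\ell,\,k_\ell}\oplus\phi_{\mathcal P\setminus k_{\ell+1},\,k_{\ell+1}}\big)_{\ell=1}^{j}. \tag{6}$$

This has the required length because $jN_j=(J-j)N_{j+1}$. Each block's message is independent of that block's channels and randomness.

The inner scheme lasts $n=\sum_j\binom JjN_j=NJ!\,H_J$ slots, and $m_{\{k\}}$ has $nb_1/H_J$ bits.

## V. $K$-User Case: Decoding and Rates

Let $U_k=(m_{\{k\}},s_k^n)$, with $m_{\{k\}}$ empty for $k\notin\mathcal J$. Let $q_k^n$ collect the values $q_k[t]$ of all blocks. Since $m_{\{k\}}$, $s_k^n$ and $\Theta$ are independent,

$$\begin{aligned}I(U_k;y_k^n\mid\Theta)&\ge I(U_k;y_k^n,q_k^n\mid\Theta)-\mathsf H(q_k^n\mid y_k^n,\Theta)\\&\ge I(m_{\{k\}};q_k^n\mid\Theta)+I(s_k^n;y_k^n,q_k^n\mid\Theta)-\mathsf H(q_k^n\mid y_k^n,\Theta).\end{aligned} \tag{7}$$

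We bound the three terms in turn.

### A. Decoding the block messages

The following lemma adapts the distinguishability argument of [17].

**Lemma 4.** *In a block of phase $j$, the hashes of any $r=J-j+1$ users determine the message, given $\Theta$, with error probability tending to $0$ as $N\to\infty$.*

*Proof.* Let $\mathcal T$ be the set of these users, and let $\mathbf H_{\mathcal U}$ consist of the rows of $\mathbf H$ indexed by $\mathcal U$. By (4) and the law of large numbers, with probability tending to one,

$$\sum_{t}\log\det\Big(\frac{\pi P_{\mathrm m}}{M}\mathbf H_{\mathcal U}[t]\mathbf H_{\mathcal U}^{\mathrm H}[t]\Big)\ge|\mathcal U|N_jb_{j+1}\quad\text{for all nonempty }\mathcal U\subseteq\mathcal T. \tag{8}$$

Condition on such channels, and on the estimates, dithers, orderings and true codeword. The decoder runs (5) for every candidate message and compares hashes.

Consider a wrong candidate. Given its earlier codeword entries, its vector $(i_k[t])_{k\in\mathcal U}$ is Gaussian with covariance $\frac{P_{\mathrm m}}M\mathbf H_{\mathcal U}\mathbf H_{\mathcal U}^{\mathrm H}$. It lands in a given cell of unit volume with probability at most the maximum of its density, which is the inverse of the determinant in (8). So the candidate reproduces the true sequences of all users of $\mathcal U$ with probability at most $2^{-|\mathcal U|N_jb_{j+1}}$.

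For each user whose sequence differs from the true one, the hashes agree independently with probability $2^{-N_jb_{j+1}}$. Summing over the set $\mathcal U$ of agreeing sequences, the candidate survives with probability at most $2^r2^{-rN_jb_{j+1}}$. There are $2^{rN_jb_j}$ candidates and $b_j<b_{j+1}$, so the union bound completes the proof. ∎

Given $q_k^n$ and $\Theta$, user $k\in\mathcal J$ knows all its own hashes. We show by downward induction on $|\mathcal S|$ that it recovers $m_{\mathcal S}$ whenever $k\in\mathcal S$.

For $\mathcal S=\mathcal J$ this is Lemma 4 with $r=1$. For smaller $\mathcal S$, take $\ell\in\mathcal J\setminus\mathcal S$ and put $\mathcal P=\mathcal S\cup\{\ell\}$. The user knows $m_{\mathcal P}$ and $\phi_{\mathcal P\setminus k,k}$, so (6) gives it $\phi_{\mathcal S,\ell}$. Together with $\phi_{\mathcal S,k}$, it now holds $J-|\mathcal S|+1$ hashes of the block, and Lemma 4 applies.

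The number of blocks does not depend on $N$. Fano's inequality therefore gives

$$\tfrac1nI(m_{\{k\}};q_k^n\mid\Theta)\to b_1/H_J,\qquad k\in\mathcal J. \tag{9}$$

### B. The private and auxiliary symbols

Put $z=\rho P/(1+\sigma^2P)$. In the main case $z>255$ and $\sigma^2P>255$. Hence $\sigma^2P\le p^2\le1.13\,\sigma^2P$, and

$$\sigma^2P_{\mathrm s}\le\tfrac12,\qquad \rho P_{\mathrm s}\ge\frac{z}{2.26}>112,\qquad \log z\ge A-0.006,\qquad b\ge B-1.39. \tag{10}$$

Fix a user $k$ and a slot $t$, and define

$$\lambda=\sqrt{P_{\mathrm s}}\,\gamma_k,\qquad w=(i_k[t]-q_k[t])+\tilde{\mathbf h}_k^{\mathrm H}\mathbf x_{\mathrm s}+n_k,\qquad \zeta=\frac{\hat{\mathbf h}_k^{\mathrm H}\mathbf x_{\mathrm s}+w}{\lambda}.$$

The rounding error does not depend on the private symbols or on the noise. Lemma 3 therefore yields

$$\mathbb E|w|^2\le2,\quad \mathbb E|\lambda\zeta|^2\le\rho P_{\mathrm s}+2,\quad \mathbb E\lambda^2\le6\rho P_{\mathrm s},\quad \mathbb E\log\lambda^2\ge\log\frac{6\rho P_{\mathrm s}}e. \tag{11}$$

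From $y_k[t]$, $q_k[t]$ and $\Theta$, the user can form $\bar y=(y_k[t]-q_k[t])/\lambda-p\,u_k[t]$. Applying Lemma 3(a) to the auxiliary layer, and then to the private layer, gives

$$\bar y\equiv q_k[t-1]+\zeta\pmod{p\mathbb G},\qquad \bar y\equiv\zeta\equiv s_k[t]+w/\lambda\pmod{\mathbb G}. \tag{12}$$

*Private symbols.* We have $\mathsf h(s_k[t])=0$, and reduction modulo $\mathbb G$ cannot increase differential entropy. By (10)–(12),

$$I(s_k[t];\bar y,\lambda)\ge-\mathsf h(w/\lambda\mid\lambda)\ge\mathbb E\log\lambda^2-\log(\pi e\,\mathbb E|w|^2)\ge\log\frac{3\rho P_{\mathrm s}}{\pi e^2}\ge A-4.14. \tag{13}$$

The private symbols are independent of each other and of $\Theta$. So the second term of (7) is at least $n(A-4.14)$.

*Auxiliary symbols.* By (12), $\bar y$ determines $\zeta$ modulo $\mathbb G$. Apply Lemma 2 conditionally on $\lambda$, and then Jensen's inequality:

$$\mathsf H(\zeta\mid\bar y,\lambda)\le\log\Big(\pi e\,\mathbb E\big[|\lambda\zeta|^2+\tfrac{\lambda^2}6\big]\Big)-\mathbb E\log\lambda^2\le\log\Big(\frac{\pi e^2}{3}\cdot\frac{113}{112}\Big)<2.97 .$$

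Next, $\bar y$ and $\zeta$ determine $q_k[t-1]/p$ modulo $\mathbb G$. Since $\mathbb E|i_k|^2=P_{\mathrm m}+\sigma^2P_{\mathrm a}=\frac56\sigma^2P$,

$$\mathbb E|q_k/p|^2\le\Big(\sqrt{5/6}+\frac1{16\sqrt2}\Big)^2<0.9161 .$$

Lemma 2 then gives $\mathsf H(q_k[t-1]\mid\bar y,\zeta)<3.21$. Adding the two bounds,

$$\mathsf H(q_k[t-1]\mid q_k[t],y_k[t],\Theta)\le6.18 .$$

Apply the chain rule backwards within each block. By Lemma 2, the entropy of the last symbol of a block is bounded independently of $N$. Hence

$$\mathsf H(q_k^n\mid y_k^n,\Theta)\le6.18\,n+o(n). \tag{14}$$

### C. Calculation of the rates

Insert (9), (13) and (14) into (7), and let $N\to\infty$ and then $b_1\to b$. Since $1.39+4.14+6.18<12$, Lemma 1 shows that $\mathcal C$ contains a point with

$$R_k\ge A-12+\frac{B}{H_J}\mathbf 1\{k\in\mathcal J\}\quad\text{for all }k. \tag{15}$$

We now check (15) in the two remaining cases.

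*Case $A\le8$.* If $B\le4$, the right side of (15) is not positive. Otherwise $P>15$. Send only $\mathbf x_{\mathrm m}$, with $P_{\mathrm m}=0.95P$, so that $b\ge\log(1+P)\ge B$. Section V-A is unchanged. The signal $y_k[t]$ determines $y_k[t]-q_k[t]$ modulo $\mathbb G$, and this difference has second moment at most $3/2$. Lemma 2 gives $\mathsf H(q_k[t]\mid y_k[t])<4$. So the users of $\mathcal J$ achieve $B/H_J-4$, which implies (15).

*Case $A>8$, $B\le8$.* Send only $\mathbf x_{\mathrm s}$, with $P_{\mathrm s}=P/2$. The computation (13), now with $\mathbb E|w|^2\le1+\sigma^2P$, gives every user the rate $\log(3z/(\pi e^2))\ge A-3$. This also implies (15).

Taking $\mathcal J=\mathcal K$ proves the lower bound in (2). For (3), take $\mathbf d\in\mathcal D$, label the users so that $d_1\ge\dots\ge d_K$, and put $d_{K+1}=0$. Use $\mathcal J=\{1,\dots,j\}$ for a fraction $(d_j-d_{j+1})H_j$ of the time. These fractions add up to $\sum_kd_k/k\le1$, and any remaining time is given to an arbitrary $\mathcal J$. By (15), user $k$ gets at least $A-12+Bd_k$.

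## VI. Converse

### A. An entropy inequality

Let $\kappa=\log(e/2)<0.45$.

**Lemma 5.** *Let $\mathbf x$ have finite second moment. Let $\mathbf x$, $\mathbf g\sim\mathcal{CN}(0,\sigma^2\mathbf I)$ and $n\sim\mathcal{CN}(0,1)$ be independent. For a fixed $\hat{\mathbf h}$, put $y=(\hat{\mathbf h}+\mathbf g)^{\mathrm H}\mathbf x+n$ and $D=\operatorname{tr}\operatorname{Cov}(\mathbf x\mid y,\mathbf g)$. Then*

$$\mathsf h(y\mid\mathbf g)-\log(\pi e)\ge\mathbb E\log(1+\sigma^2D)-\kappa .$$

The proof averages over the unknown channel the chance that two inputs give the same output. That idea underlies aligned image sets [13] and Kaufman's proof of the projection theorem [14]. Here we weight each pair of inputs by their squared distance, which avoids the $\log\log P$ loss of the usual count.

*Proof.* Let $\mu$ be the law of $\mathbf x$, let $\varphi(v)=e^{-|v|^2}/\pi$, and write $\mathbf h=\hat{\mathbf h}+\mathbf g$. Given $\mathbf g$, the output has density $f(y)=\int\varphi(y-\mathbf h^{\mathrm H}\mathbf x)\,\mu(d\mathbf x)$. Two independent samples from the posterior have mean squared distance $2D$. By Bayes' rule,

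$$2f(y)^2(1+\sigma^2D)=\iint\big(2+\sigma^2\|\mathbf x-\mathbf x'\|^2\big)\,\varphi(y-\mathbf h^{\mathrm H}\mathbf x)\,\varphi(y-\mathbf h^{\mathrm H}\mathbf x')\,\mu(d\mathbf x)\mu(d\mathbf x').$$

Integrate over $y\in\mathbb C$ and average over $\mathbf g$. The left side becomes $2\,\mathbb E[f(y)(1+\sigma^2D)]$.

On the right, the product of the two Gaussian factors becomes the density of $\mathcal{CN}(0,\,2+\sigma^2\|\mathbf x-\mathbf x'\|^2)$ at $\hat{\mathbf h}^{\mathrm H}(\mathbf x-\mathbf x')$. This is at most $1/\big(\pi(2+\sigma^2\|\mathbf x-\mathbf x'\|^2)\big)$. Therefore

$$\mathbb E[f(y)(1+\sigma^2D)]\le\frac1{2\pi}.$$

Jensen's inequality now gives $-\mathsf h(y\mid\mathbf g)+\mathbb E\log(1+\sigma^2D)\le-\log(2\pi)$. ∎

### B. Two inequalities for an arbitrary code

We use the genie-aided chain of [2], [5], [6], and allow user-dependent variances $\sigma_k^2$. Fix a sequence of reliable codes. We omit the Fano terms, which vanish as $n\to\infty$. For $\mathcal S\subseteq\mathcal K$ define

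$$F(\mathcal S)=\tfrac1n\mathsf h(y_{\mathcal S}^n\mid W_{\mathcal S},\Omega)-|\mathcal S|\log(\pi e),\qquad \boldsymbol\Sigma_{\mathcal S}[t]=\operatorname{Cov}(\mathbf x[t]\mid W_{\mathcal S},y_{\mathcal S}^t,\Omega),$$

and $D_{\mathcal S}=\operatorname{tr}\boldsymbol\Sigma_{\mathcal S}$. Let $\bar{\mathbb E}$ denote expectation followed by averaging over $t$. Then $F\ge0$, $F(\emptyset)=0$ and $\bar{\mathbb E}D_{\mathcal S}\le P$.

The chain rule, with extra conditioning, gives

$$\mathsf h(y_{\mathcal S}^n\mid W_{\mathcal S},\Omega)\ge\sum_t\sum_{k\in\mathcal S}\mathsf h\big(y_k[t]\mid y_{\mathcal S\setminus k}[t],y_{\mathcal S}^{t-1},W_{\mathcal S},\Omega\big).$$

In each term, the pair $(\tilde{\mathbf h}_k[t],n_k[t])$ is independent of $\mathbf x[t]$ and all the other conditioning variables taken together. So Lemma 5 applies conditionally on those variables, with $D=D_{\mathcal S}[t]$. Each term is also at least $\log(\pi e)$. Hence

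$$F(\mathcal S)\ge\sum_{k\in\mathcal S}\big(\bar{\mathbb E}\log(1+\sigma_k^2D_{\mathcal S})-\kappa\big)^+. \tag{16}$$

For $\ell\notin\mathcal S$, Fano's inequality gives $nR_\ell\le I(W_\ell;y^n_{\mathcal S\cup\ell}\mid W_{\mathcal S},\Omega)$. Expanding the right side,

$$\begin{aligned}R_\ell+F(\mathcal S\cup\ell)-F(\mathcal S)&\le\frac1n\sum_t\mathsf h(y_\ell[t]\mid y_{\mathcal S}^t,W_{\mathcal S},\Omega)-\log(\pi e)\\&\le\bar{\mathbb E}\log(1+\mathbf h_\ell^{\mathrm H}\boldsymbol\Sigma_{\mathcal S}\mathbf h_\ell)\\&\le\bar{\mathbb E}\log(1+\sigma_\ell^2D_{\mathcal S}+\hat{\mathbf h}_\ell^{\mathrm H}\boldsymbol\Sigma_{\mathcal S}\hat{\mathbf h}_\ell).\end{aligned} \tag{17}$$

The second line is the Gaussian bound on entropy. The third is Jensen's inequality in $\tilde{\mathbf h}_\ell[t]$, which is independent of $(\boldsymbol\Sigma_{\mathcal S}[t],\hat{\mathbf h}_\ell[t])$.

### C. The outer bounds of Theorem 1

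Let all variances equal $\sigma^2$. Take distinct users $\pi(1),\dots,\pi(m)$, let $\mathcal S_k$ be the set of the first $k$, and define

$$\Gamma_k=\bar{\mathbb E}\log\Big(1+\frac{\hat{\mathbf h}_{\pi(k)}^{\mathrm H}\boldsymbol\Sigma_{\mathcal S_{k-1}}\hat{\mathbf h}_{\pi(k)}}{1+\sigma^2D_{\mathcal S_{k-1}}}\Big).$$

For $\mathcal S=\mathcal S_{k-1}$ and $\ell=\pi(k)$, the last line of (17) equals $\Gamma_k+\bar{\mathbb E}\log(1+\sigma^2D_{\mathcal S_{k-1}})$. For $k=1$ this gives $R_{\pi(1)}+F(\mathcal S_1)\le\Gamma_1+B$. For $k\ge2$, combining it with (16) gives

$$\frac{R_{\pi(k)}-\Gamma_k-\kappa}{k}\le\frac{F(\mathcal S_{k-1})}{k-1}-\frac{F(\mathcal S_k)}{k}.$$

The sum telescopes:

$$\sum_{k=1}^m\frac{R_{\pi(k)}-\Gamma_k-\kappa}{k}\le B. \tag{18}$$

If $\rho=0$, every $\Gamma_k$ is zero and the bounds on $\Gamma_k$ below are trivial. Otherwise, let $X\ge0$ be any random variable, possibly dependent on $D=D_{\mathcal S}$. Then

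$$\bar{\mathbb E}\log\Big(1+\frac{XD}{1+\sigma^2D}\Big)\le2\log\Big(1+\sqrt{\frac{P\,\bar{\mathbb E}X}{1+\sigma^2P}}\Big)\le A+\log\Big(1+\frac{\bar{\mathbb E}X}{\rho}\Big). \tag{19}$$

The first step uses $1+v\le(1+\sqrt v)^2$, the Jensen and Cauchy–Schwarz inequalities, and the concavity of $D/(1+\sigma^2D)$. The second uses $(1+\sqrt{uv})^2\le(1+u)(1+v)$.

*Capacity region.* Taking $X=\|\hat{\mathbf h}_{\pi(k)}\|^2$ gives $\Gamma_k\le A+\log(K+1)$. Put $e_k=(R_k-A-\log(K+1)-\kappa)^+$. Given a permutation $\pi$, apply (18) to the users with $e_k>0$, in the order of $\pi$. Deleting the other users can only increase the weights of those that remain, so $\sum_ke_{\pi(k)}/k\le B$. Thus $\mathbf e\in B\mathcal D$, which proves the outer bound in (3).

*Sum capacity.* A real standard Gaussian $K\times M$ matrix has operator norm with mean at most $\sqrt M+\sqrt K$ [18]. By the Gaussian Poincaré inequality, the variance of this norm is at most $1$. Separating real and imaginary parts,

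$$\mathbb E\|\hat{\mathbf H}\|_{\mathrm{op}}^2\le2(1-\sigma^2)(4M+1)\le9K\rho .$$

Now average (18) over all permutations, with $m=K$. Given $\mathcal S_{k-1}$, the user $\pi(k)$ is uniform among the other $K-k+1$. Also, $\sum_\ell\hat{\mathbf h}_\ell^{\mathrm H}\boldsymbol\Sigma_{\mathcal S}\hat{\mathbf h}_\ell\le\|\hat{\mathbf H}\|_{\mathrm{op}}^2D_{\mathcal S}$. By concavity and (19), the average of $\Gamma_k$ is at most $A+\log\big(1+\frac{9K}{K-k+1}\big)$.

Finally, $\sum_k\frac1{k(K-k+1)}=\frac{2H_K}{K+1}$. Jensen's inequality with weights $1/(kH_K)$ gives

$$\frac1K\sum_kR_k\le\frac B{H_K}+A+\kappa+\log19<\frac B{H_K}+A+5 .$$

This completes the proof of Theorem 1.

### D. Proof of Theorem 3

Let $L(\mathcal S)=\bar{\mathbb E}\log(1+D_{\mathcal S})$. The argument of the last logarithm in (17) is at most $(1+D_{\mathcal S})(1+\|\hat{\mathbf h}_\ell\|^2)$. So the right side of (17) is at most $L(\mathcal S)+\log(1+M)$. By (16), $L(\mathcal S_j)\le F(\mathcal S_j)/a_j+\kappa$. Therefore

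$$R_{\pi(1)}+F(\mathcal S_1)\le\log P+O(1),\qquad \frac{a_j}{a_j+1}\big(R_{\pi(j+1)}+F(\mathcal S_{j+1})\big)\le F(\mathcal S_j)+O(1).$$

Substitute these inequalities into one another, use $F(\mathcal K)\ge0$, and divide by $\log P$. ∎

## VII. Fewer Antennas than Users

We now prove Theorem 2. The sum DoF is at most $M$, even if the receivers cooperate. For $K=M+1$, the outer bound of [6, Theorem 1], averaged over the orderings of the users, reads

$$\sum_kd_k\le\frac{(M+1)\big(1+\alpha(H_M-1)\big)}{H_M+1/M}.$$

The right side is less than $M$ for $\alpha<M/(M+1)$, and it equals $3(2+\alpha)/4$ for $M=2$. Only achievability remains. For $M=2$, $K=3$, $\alpha=0$, the value $3/2$ is achieved in [2, Theorem 5]. We may thus assume $\alpha>0$ and, leaving any further users idle, $K=M+1$. Put $\beta=\max\{1-\alpha,1/K\}$.

### A. Zero-sum tuples

We fix the length of the inner scheme and let $P\to\infty$. A transmit power $O(P)$ is acceptable, since scaling the input by a constant changes nothing below. We write $O_p(1)$ for a quantity that is bounded in probability.

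A $\mathbb G$-valued variable has *size* $\theta$ if its second moment is $O(P^\theta)$. User $k$ *learns* such a variable $X$ if $\mathsf H(X\mid y_k^n,\Omega)=o(\log P)$. By Lemma 1, it suffices that each user learns its fresh data.

A user learns $X$ whenever it can form $X+O_p(1)$ from its observations and from variables it has already learned. Indeed, outside an event of probability at most $\varepsilon$, this confines $X$ to a list of bounded length. By Lemma 2, the exceptional event contributes at most $\varepsilon\,O(\log P)+O(1)$ to the entropy.

A *tuple* is a vector $\mathbf v\in\mathbb G^K$ with $\sum_kv_k=0$. It is *delivered* if each user $k$ learns $v_k$. Tuples can be merged and split:

- Tuples $\mathbf v',\mathbf v''$ of sizes $\theta',\theta''$ merge into $\mathbf v=\mathbf v'+p'\mathbf v''$, of size $\theta'+\theta''$, where $p'=\lceil P^{\theta'/2}\rceil$.
- Every tuple $\mathbf v$ of size $\theta'+\theta''$ has this form. To obtain $\mathbf v''$, round the first $K-1$ entries of $\mathbf v/p'$ and complete them to sum zero.

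Since $v_k''=v_k/p'+O_p(1)$, delivering $\mathbf v$ is equivalent to delivering both parts. Pending tuples can therefore be kept in a queue and withdrawn in any size, with zero padding if the queue runs short.

Almost surely, any $M$ rows of $\hat{\mathbf H}$ are independent, and $\sum_k\nu_k\hat{\mathbf h}_k^{\mathrm H}=0$ with every $\nu_k\neq0$. Inverting $M$ rows gives an $M\times K$ matrix $\mathbf V$ of unit Frobenius norm, and nonzero gains $\mu_k$ proportional to $1/\nu_k$, such that

$$\hat{\mathbf h}_k^{\mathrm H}\mathbf V\mathbf v=\mu_kv_k\quad\text{for every tuple }\mathbf v\text{ and all }K\text{ users}.$$

The column of $\mathbf V$ corresponding to the omitted row is zero.

As $P\to\infty$, $\tilde{\mathbf H}\to0$ in probability and $\hat{\mathbf H}$ converges in law to a standard Gaussian matrix. Every gain and matrix inverted below has an almost surely invertible limit, so its inverse is $O_p(1)$.

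### B. The case $\alpha\ge M/(M+1)$

A *mixing slot* carries a tuple $\mathbf v$ of size $1$, together with a fresh vector $\mathbf a_\ell\in\mathbb G^M$ for each user $\ell$. The entries of these vectors are independent and uniform on a centered square grid with $\Theta(P^\beta)$ points. Superposing the vectors of all users follows [10]. The TX sends

$$\mathbf x=\mathbf V\mathbf v+\sum_\ell\mathbf a_\ell .$$

Afterwards, with $\mathbf V_\ell$ the $\ell$th column of $\mathbf V$, it computes

$$q_{k\ell}=\big\lfloor\mathbf h_k^{\mathrm H}\mathbf a_\ell+\tilde{\mathbf h}_k^{\mathrm H}\mathbf V_\ell v_\ell\big\rceil\quad(\ell\ne k),\qquad q_{kk}=-\sum_{\ell\ne k}q_{k\ell}.$$

Each of the $K$ rows of this array is a tuple of size $\beta$. Suppose that they are all delivered, so that user $\ell$ learns column $\ell$. Up to $O_p(1)$, the values $q_{k\ell}$ for $k\ne\ell$ and the value $y_\ell+q_{\ell\ell}$ are then the entries of

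$$\mathbf H\mathbf a_\ell+(\mu_\ell\mathbf e_\ell+\tilde{\mathbf H}\mathbf V_\ell)\,v_\ell ,$$

where $\mathbf e_\ell$ is the $\ell$th unit vector. The limiting matrix $[\hat{\mathbf H},\ \mu_\ell\mathbf e_\ell]$ of this system is invertible. So user $\ell$ learns $\mathbf a_\ell$ and $v_\ell$.

If $\alpha\ge M/K$, then $\beta=1/K$, and the $K$ rows merge into the tuple of the next slot. We start from the zero tuple, deliver the last one in $K$ single-user slots, and decode backwards. Each mixing slot conveys $KM\beta=M$ DoF. Taking many slots proves part 1.

### C. The case $M=2$, $K=3$, $0<\alpha<2/3$

Now $\beta=1-\alpha$, and a mixing slot lengthens the queue by $3\beta-1=2-3\alpha$. We absorb this excess with rounds of eight further slots, arranged like the two-antenna scheme of [2]. Put $p=\lceil P^{\alpha/2}\rceil$. The first two kinds of slot occur once for each pair of users, and we describe them for the pair $\{1,2\}$.

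*Three pair-mixing slots.* These are mixing slots with $\mathbf a_3=0$ and $\mathbf V_3=0$. Rows 1 and 2 then have third entry zero. Delivering them amounts to giving $m_1=q_{12}$ and $m_2=q_{21}$ to users 1 and 2, which the next slot does. Only row 3 joins the queue.

*Three order-2 slots.* These follow the corresponding phase of [1], with a tuple in place of the private symbols. Let $(\mathbf f,\mathbf f')$ be an orthonormal basis with $\hat{\mathbf h}_3^{\mathrm H}\mathbf f=0$. Withdraw a tuple $\mathbf v$ of size $\alpha$, and set

$$\mathbf u=p\,m_1\mathbf f+(p\,c+m_2)\mathbf f',\qquad \mathbf x=\mathbf u+\mathbf V\mathbf v,\qquad q^{(3)}=\big\lfloor\tilde{\mathbf h}_3^{\mathrm H}\mathbf u+m_2\hat{\mathbf h}_3^{\mathrm H}\mathbf f'\big\rceil .$$

Here $c$ is the previous round's $q^{(3)}$, initially zero. Both have size $\beta$. User $k$ receives $\mathbf h_k^{\mathrm H}\mathbf u+\mu_kv_k+O_p(1)$.

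*Two common slots.* Withdraw a tuple $\mathbf v$ of size $\alpha$ and send $p\,c'\mathbf e_1+\mathbf V\mathbf v$. The symbol $c'$ is $q^{(1)}+q^{(2)}$ in the first slot and $q^{(2)}+q^{(3)}$ in the second.

Each of these eight slots shortens the queue by $\alpha$. We add $\tau=8\alpha/(2-3\alpha)$ mixing slots per round on average, namely $\lfloor r\tau\rfloor$ in the first $r$ rounds. The queue then stays bounded. At the end, a bounded number of single-user slots delivers the queue and gives each user $k$ the last $q^{(k)}$.

Decoding has four steps.

1. In a common slot, user $k$ learns $c'$, because the other terms are $p\,O_p(1)$. It then learns $v_k$.
2. In an order-2 slot, $y_3-q^{(3)}=p\,c\,\hat{\mathbf h}_3^{\mathrm H}\mathbf f'+\mu_3v_3+O_p(1)$. So from $q^{(3)}$, user 3 learns $c$ and then $v_3$. Going backwards, each user $k$ learns every $q^{(k)}$. Step 1 then gives it the other two sequences.
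3. Knowing $q^{(3)}$ and $c$, user 1 has $\mathbf h_3^{\mathrm H}\mathbf u+O_p(1)$ and $\mathbf h_1^{\mathrm H}\mathbf u+p\,O_p(1)$. These give $\mathbf u/p+O_p(1)$, so it learns $m_1$. It then learns $m_2$ from $\mathbf h_3^{\mathrm H}\mathbf u$, and finally $v_1$. User 2 does the same.
4. The mixing and pair-mixing slots are decoded backwards as in Section VII-B, since all their rows are carried by later slots.

As the number of rounds grows, the sum DoF tends to

$$\frac{12\beta+6\beta\tau}{8+\tau}=\frac{3(2+\alpha)}4 .$$

This proves part 2. ∎

## VIII. Conclusion

For $M\ge K$, the sum capacity per user is a precoding term $A$ plus a delayed-CSIT term $B/H_K$, up to a universal constant that we have not tried to optimize. With fewer antennas than users, the two kinds of CSIT can combine to give more than linear interpolation suggests. Two problems remain open: general $M<K$ with $\alpha<M/(M+1)$, and arbitrary unequal CSIT qualities.

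## Appendix

*Proof of Lemma 1.* Repeat the inner scheme with fresh common randomness. Give each user an independent random codebook whose letters are distributed as $U_k$. Averaged over the other codebooks, the channel from $U_k$ to $(y_k^n,\Theta)$ is memoryless. The channel coding theorem gives vanishing average error at all rates below the stated ones.

The mean power is a fixed number below $P$. By Markov's inequality, the codebooks and common randomness meet the power constraint with probability bounded away from zero. Hence some realization meets it and has vanishing error. ∎

*Proof of Lemma 2.* Let $U$ be uniform on $\square$ and independent of $(\zeta,Z)$. Given $Z$, the variable $\zeta$ lies in one coset of $\mathbb G$. So $\mathsf H(\zeta\mid Z)=\mathsf h(\zeta+U\mid Z)\le\log(\pi e\,\mathbb E|\zeta+U|^2)$. ∎

*Proof of (4).* By Gram–Schmidt, $\det(\mathbf G\mathbf G^{\mathrm H})$ is a product of Gamma variables of shapes $M-r+1,\dots,M$. A Gamma variable of shape $j$ has mean natural logarithm $\psi(j)$, where the digamma function $\psi$ is increasing. Hence

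$$\frac1r\,\mathbb E\ln\det(\mathbf G\mathbf G^{\mathrm H})\ge\frac1M\sum_{j=1}^M\psi(j)=\psi(M+1)-1\ge\ln M-1.\qquad∎$$

*Proof of Lemma 3.* Relabel the users according to the random ordering. Write $\hat{\mathbf H}=\mathbf L\mathbf Q$, where $\mathbf L$ is lower triangular with positive diagonal and $\mathbf Q$ has orthonormal rows. Choose $\xi_k\in\square$ successively so that

$$\xi_k\equiv u_k-\sum_{\ell<k}\frac{L_{k\ell}}{L_{kk}}\xi_\ell\pmod{\mathbb G}.$$

Set $T(\mathbf u)=\sqrt{6/K}\,\mathbf Q^{\mathrm H}\boldsymbol\xi$ and $\gamma_k=\sqrt{6/K}\,L_{kk}$. Then (a) holds by construction.

The first bound in (b) follows from $L_{kk}\le\|\hat{\mathbf h}_k\|$. Each user's position is uniform, so the mean logarithm of its squared diagonal entry is $\frac1K\mathbb E\log\det(\hat{\mathbf H}\hat{\mathbf H}^{\mathrm H})$. The second bound then follows from (4).

Under the assumption of (c), $\boldsymbol\xi$ is uniform on $\square^K$ given $Z$. So $T(\mathbf u)$ has conditional mean zero and covariance $\mathbf Q^{\mathrm H}\mathbf Q/K$. The projection $\mathbf Q^{\mathrm H}\mathbf Q$ has rank $K$ and fixes $\hat{\mathbf h}_k$, while $\tilde{\mathbf h}_k$ has mean zero and is independent of both. This gives (c). ∎

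## References

[1] P. de Kerret, D. Gesbert, J. Zhang and P. Elia, "Optimal DoF of the K-user broadcast channel with delayed and imperfect current CSIT," *IEEE Trans. Inf. Theory*, 2020. arXiv:1604.01653.

[2] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012. arXiv:1010.1499.

[3] S. Yang, M. Kobayashi, D. Gesbert and X. Yi, "Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT," *IEEE Trans. Inf. Theory*, 2013.

[4] T. Gou and S. A. Jafar, "Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT," *IEEE Commun. Lett.*, 2012.

[5] P. de Kerret, X. Yi and D. Gesbert, "On the degrees of freedom of the K-user time correlated broadcast channel with delayed CSIT," *Proc. IEEE ISIT*, 2013.

[6] J. Chen, S. Yang and P. Elia, "On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT," *Proc. IEEE ISIT*, 2013. arXiv:1302.0806.

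[7] A. Vahid, M. A. Maddah-Ali and A. S. Avestimehr, "Approximate capacity region of the MISO broadcast channels with delayed CSIT," *IEEE Trans. Commun.*, 2016. arXiv:1405.1143.

[8] C. He, S. Yang and P. Piantanida, "A novel transmission scheme for the K-user broadcast channel with delayed CSIT," arXiv:1705.05255.

[9] S. Zheng, T. Zhang, S. Wang, G. Chen, G. Li, S. Zhao and R. Wang, "DoF upper bound on three-user MISO broadcast channel with two antennas and mixed CSIT," arXiv:2306.14246.

[10] N. Lee and R. W. Heath Jr., "Not too delayed CSIT achieves the optimal degrees of freedom," *Proc. Allerton Conf.*, 2012.

[11] S. Lashgari, R. Tandon and S. Avestimehr, "MISO broadcast channel with hybrid CSIT: Beyond two users," arXiv:1504.04615.

[12] S. Amuru, R. Tandon and S. Shamai, "On the degrees-of-freedom of the 3-user MISO broadcast channel with hybrid CSIT," *Proc. IEEE ISIT*, 2014.

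[13] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

[14] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, 1968.

[15] M. Tomlinson, "New automatic equaliser employing modulo arithmetic," *Electron. Lett.*, 1971; H. Harashima and H. Miyakawa, "Matched-transmission technique for channels with intersymbol interference," *IEEE Trans. Commun.*, 1972.

[16] X. Yi, S. Yang, D. Gesbert and M. Kobayashi, "The degrees of freedom region of temporally correlated MIMO networks with delayed CSIT," *IEEE Trans. Inf. Theory*, 2014.

[17] A. S. Avestimehr, S. N. Diggavi and D. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[18] K. R. Davidson and S. J. Szarek, "Local operator theory, random matrices and Banach spaces," in *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.
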